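\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\def\ub{{\underline{u}}}
\def\Lb{\underline{L}}
\def\p{\partial}
\def\Sph{\mathbb{S}^2}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\Lo{\mathcal{L}}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of shock formation]{A short proof of shock formation for quasilinear wave equations by pulses of weak intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miao's theorem on shock formation for the $3$-dimensional equation
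\[
-\big(1+3G''(0)(\p_t\phi)^2\big)\p_t^2\phi+\Delta\phi=0
\]
with short pulse data at $t=-r_0$, without symmetry and uniformly in $r_0$. The proof rests on one weighted energy inequality for a first order symmetric system, applied to Alinhac's good unknown. It uses no curvature, elliptic or decay estimates and no Nash--Moser iteration, and Taylor's formula replaces the descent scheme. We also find the time of the shock up to an error $O(\delta)$, where $\delta$ is the width of the pulse. This relaxes the size condition on the profile and corrects the time bound of the original statement in its borderline case.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the quasilinear wave equation
\begin{equation}\label{star}
-\big(1+3G''(0)(\p_t\phi)^2\big)\p_t^2\phi+\Delta\phi=0\tag{$\star$}
\end{equation}
on $\mathbb{R}^{1+3}$, where $G''(0)\neq0$ is a constant. It is a scalar model for light in a nonlinear dielectric. Miao \cite{M} proved that a thin incoming pulse, placed at an arbitrarily large radius $r_0$, steepens into a shock as it focuses. We prove this by a much shorter argument, which takes from the literature only the classical local theory of hyperbolic equations. Throughout,
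\[
\gamma=3G''(0),\qquad x=r\theta\ \ (\theta\in\Sph),\qquad c=\big(1+\gamma(\p_t\phi)^2\big)^{-1/2}.
\]

\subsection{The geometric picture}
The characteristics of \eqref{star} are the null hypersurfaces of the optical metric $-c^2dt^2+|dx|^2$. The \emph{optical function} $\ub$ equals $r-r_0$ at $t=-r_0$ and has incoming null level sets. The \emph{inverse density} $\mu$ of these level sets is defined by $\mu^{-1}=c^{-2}\p_t\ub$. A shock forms when $\mu$ reaches zero.

The following model explains what to expect. For a pulse of width $\delta$, put $\tau=-1/t$, $s=(r+t)/\delta$ and $\psi=\delta^{-1/2}r\p_t\phi$. As $\delta\to0$, equation \eqref{star} formally becomes
\[
\p_\tau\psi+\tfrac{\gamma}{2}\psi^2\p_s\psi=0 .
\]
The solution with profile $f$ at $\tau_0=1/r_0$ is $\psi=f(a,\theta)$ on the line $s=a+\frac\gamma2(\tau-\tau_0)f(a,\theta)^2$. Both $\psi$ and $s$ are smooth in $(\tau,a,\theta)$ for all time, but $\p_s\psi$ blows up when $\p_as=1+\gamma(\tau-\tau_0)f\p_af$ vanishes. We shall show that, in such coordinates, the true solution stays close to this one in every $C^k$ norm until the shock.

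\subsection{Main results}
We use the data of \cite{M}.

\begin{definition}\label{def:data}
Let $r_0\ge1$ and $0<\delta<\frac12$. Let $\phi_0,\phi_1\in C^\infty((-\infty,1]\times\Sph)$ vanish for $s\le0$ and satisfy $\|\phi_0\|_{C^k}+\|\phi_1\|_{C^k}\le M_k$ for all $k$. The corresponding \emph{short pulse data} on the ball $r\le r_0+\delta$ are
\begin{equation}\label{data}
\phi(-r_0,x)=\frac{\delta^{3/2}}{r_0}\phi_0\Big(\frac{r-r_0}{\delta},\theta\Big),\qquad
\p_t\phi(-r_0,x)=\frac{\delta^{1/2}}{r_0}\phi_1\Big(\frac{r-r_0}{\delta},\theta\Big).
\end{equation}
They are \emph{no-outgoing-radiation data} if, with $\Lb=\p_t-c\p_r$,
\begin{equation}\label{norad}
|\Lb\phi|\lesssim\delta^{3/2}r_0^{-2},\qquad |\Lb^2\phi|\lesssim\delta^{3/2}r_0^{-3}\qquad\text{at }t=-r_0 .
\end{equation}
\end{definition}

In \cite{M} a pair $(\phi_1,\phi_2)$, called the \emph{seed data}, is fixed. Then $\phi_0$ is chosen for each $\delta$ and $r_0$ so that the $M_k$ and the constants in \eqref{norad} depend only on the seed data. The function $\phi_2$ has no other role. We adopt this convention and allow any such choice of $\phi_0$. The solution is always considered in the domain of dependence of the data, which is bounded by $\{\ub=\delta\}$.

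\begin{MainTheorem}
Let $G''(0)\ne0$, fix seed data, and solve \eqref{star} with no-outgoing-radiation data. Suppose that
\begin{equation}\label{lambda}
\lambda:=\max_{[0,1]\times\Sph}\big(-3G''(0)\,\phi_1\,\p_s\phi_1\big)>0 .
\end{equation}
There are $\delta_0,C>0$, depending only on $G''(0)$ and the seed data, such that for all $\delta<\delta_0$ and all $r_0\ge1$ a shock forms at a time $t^*\in(-r_0,0)$ with
\begin{equation}\label{time}
\Big|\frac1{|t^*|}-\frac1{r_0}-\frac1\lambda\Big|\le C\delta .
\end{equation}
More precisely:
\begin{enumerate}
\item $\phi$ is smooth for $t<t^*$, with $|\phi|\le C\delta^{3/2}|t|^{-1}$ and $|\p\phi|\le C\delta^{1/2}|t|^{-1}$.
\item On $0\le\ub\le\delta$, the quantities $\phi,\p\phi,x,\mu$ extend to $t=t^*$ as smooth functions of $(t,\ub,\theta)$. The function $\mu$ is positive for $t<t^*$ and has a zero at $t=t^*$.
\item $\sup_x|\p_r\p_t\phi(t,x)|\to\infty$ as $t\uparrow t^*$.
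\end{enumerate}
In particular, a shock forms whenever
\begin{equation}\label{cond}
G''(0)\,\phi_1\,\p_s\phi_1\le-\tfrac13\quad\text{at some point}.
\end{equation}
If the inequality is strict somewhere, so that $\lambda>1$, then $t^*<-1$ for all $r_0\ge2\lambda/(\lambda-1)$.
\end{MainTheorem}

\begin{remark}
The Main Theorem of \cite{M} assumes \eqref{cond}, which says that $\lambda\ge1$, and places the shock before $t=-1$. That time bound needs the qualification made above. By \eqref{time}, if $\lambda^{-1}+r_0^{-1}>1$ then $t^*>-1$ for small $\delta$. In the borderline case $\lambda=1$ this applies to every fixed $r_0$; the shock still forms, at $t^*=-r_0/(r_0+1)+O(\delta)$. The expansion of $\mu$ in \cite[Section 4.1]{M} agrees with \eqref{time}.
\end{remark}

\begin{remark}
Condition \eqref{norad} is used only in Section \ref{sec:shock}, to compare $\phi_1$ with the incoming profile
\begin{equation}\label{f}
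f=\tfrac12(\phi_1+\p_s\phi_0).
\end{equation}
For an arbitrary fixed pair $(\phi_0,\phi_1)$, the same proof gives \eqref{time} and (1)--(3), with $f$ in place of $\phi_1$ in \eqref{lambda}.
\end{remark}

\subsection{Earlier work}
Slow times and Burgers-type limits are classical tools for lifespan problems; see \cite[Chapter 6]{H}. Alinhac \cite{A2,A3} first described blow-up without symmetry. He used a change of variables of the type used below, a nondegeneracy assumption on the data, and Nash--Moser iteration. Christodoulou \cite{Ch1} dispensed with the last two through a detailed study of the optical geometry; see also \cite{CM,Sp}. In his method the top order energy may grow like a fixed negative power of $\min\mu$, and a descent scheme removes the growth at lower orders.

Miao and Yu \cite{MY} applied this method to \eqref{star} with $r_0=2$, using the short pulses of \cite{Ch2}, and Miao \cite{M} made the estimates uniform in $r_0$. The later short pulse results \cite{LY,DXY1,DXY2} use the same framework, and the recent small data theorem \cite{KWYY} builds on \cite{CM}. For the Euler equations with nondegenerate data there are also the self-similar method of \cite{BSV} and the method of Shkoller and Vicol \cite{SV}. The latter avoids derivative loss by means of differentiated Riemann variables in coordinates adapted to the characteristics. The works closest to ours in method are \cite{A2,A3,SV}.

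\subsection{Features of the proof}
\begin{enumerate}
\item \emph{A bounded time interval.} In the variables $(\tau,s,\theta)$, equation \eqref{star} is a symmetric system whose coefficients are smooth down to $\tau=0$ and $\delta^{1/2}=0$. The radius $r_0$ enters only through the initial time. Hence no decay estimate and no second multiplier are needed.

\item \emph{No loss of derivatives.} We write the characteristics as graphs $s=X(\tau,a,\theta)$ and estimate the good unknown of Alinhac \cite{A1}. Then $N$ derivatives of $\p\phi$ are coupled to only $N$ derivatives of $X$. The top order optical terms, which in \cite{M} require renormalized transport equations and elliptic estimates, do not arise.

\item \emph{A growth rate independent of $N$.} The usefulness of such a rate is Christodoulou's insight. Here it comes from linear algebra. The coefficient of $\p_a$ in the system is a nonnegative matrix with a one-dimensional kernel. A weight $e^{-Ka}$ controls the components transverse to the kernel with as large a constant as we wish. Along the kernel, the commutators that grow with $N$ cancel up to harmless terms. This is Proposition \ref{prop:comm}, which to our knowledge is new.

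\item \emph{Descent by Taylor's formula.} We commute with $\p_\tau$ to all orders, as is done with the time derivative in \cite{SV}, so integration in $\tau$ removes the degenerate weight. The high $\tau$-derivatives need not be uniformly bounded initially, but they become so after a time $\delta$. Initial layer arguments of this kind appear in \cite{DLY,DXY1,DXY2}, and \cite{DXY1} already points out that conditions like \eqref{norad} can be dropped.
\end{enumerate}

\section{The optical coordinates}

\subsection{The rescaled equation}
Let $\Omega_1,\Omega_2,\Omega_3$ be the standard rotation fields. They are divergence free on $\Sph$, and $\sum\Omega_j^2$ is its Laplacian. For $t<0$ set
\[
\tau=-\frac1t,\qquad s=\frac{r+t}\delta,\qquad\Phi=\delta^{-3/2}r\phi,\qquad\eta=\delta^{1/2},\qquad\rho=\frac{|t|}r=\frac1{1+\delta\tau s}.
\]
Then $\delta\p_r=\p_s$ and $\delta\p_t=D:=\p_s+\delta\tau^2\p_\tau$. Put $\psi=D\Phi$ and $h=\gamma\rho^2\psi^2$, so that $c^{-2}=1+\delta\tau^2h$. Equation \eqref{star} reads
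\begin{equation}\label{wave0}
(1+\delta\tau^2h)D^2\Phi=\p_s^2\Phi+(\delta\tau\rho)^2\textstyle\sum_j\Omega_j^2\Phi .
\end{equation}
Since $D^2-\p_s^2=\delta\tau^2\p_\tau(D+\p_s)$, this is equivalent to
\begin{equation}\label{wave}
\p_\tau\big(2\p_s+\delta\tau^2\p_\tau\big)\Phi=Q,\qquad Q:=\delta\rho^2\textstyle\sum_j\Omega_j^2\Phi-hD^2\Phi .
\end{equation}
Introduce
\[
Y=(\tau\p_\tau,\rho\Omega_1,\rho\Omega_2,\rho\Omega_3),\qquad v=(v_0,\dots,v_3)=\eta Y\Phi,\qquad U=(\psi,v)\in\mathbb{R}^5 .
\]
We have $(2\p_s+\delta\tau^2\p_\tau)\Phi=2\psi-\eta\tau v_0$. Also $D\rho=-\delta\tau\rho$, and $[D,Y]=-\delta\tau Y$. With $Y\cdot v=\sum Y_iv_i$, it follows that
\[
2\p_\tau\psi+hD\psi-\eta Y\cdot v=\eta v_0,\qquad Dv-\eta Y\psi=-\delta\tau v .
\]
Writing $Z_0=\p_\tau$ and $Z_j=\Omega_j$ for $j=1,2,3$, we obtain the system
\begin{equation}\label{sys}
\A U+A^4\p_sU=F,\qquad
\A=\sum_{i=0}^3A^iZ_i=\begin{pmatrix}(2+\delta\tau^2h)\p_\tau&-\eta Y^{\top}\\-\eta Y&\delta\tau^2 I_4\,\p_\tau\end{pmatrix},
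\end{equation}
where $A^4=\operatorname{diag}(h,1,1,1,1)$ and $F=(\eta v_0,-\delta\tau v)$. The matrices $A^i$ are symmetric. They and $F$ are functions of $(\tau,s,U)$.

\subsection{The eikonal equation}
Put $a=\ub/\delta\in[0,1]$ and write the level sets of $a$ as graphs $s=X(\tau,a,\theta)$, that is, $r=-t+\delta X$. Set
\[
J=\p_aX,\qquad\beta=1-\delta\tau^2\p_\tau X,\qquad\tau_0=1/r_0 .
\]
The graphs move with radial velocity $-\beta$. They are incoming and null exactly when
\[
\beta=\beta_+:=\Big(\frac{1+\delta^2\tau^2\rho^2|\Omega X|^2}{1+\delta\tau^2h}\Big)^{1/2}.
\]
Solving for $\p_\tau X$ gives
\begin{equation}\label{eik}
\p_\tau X=H(\tau,X,\psi,\Omega X):=\frac{h\beta_+^2-\delta\rho^2|\Omega X|^2}{1+\beta_+},\qquad X|_{\tau=\tau_0}=a .
\end{equation}
The function $H$ is smooth in $\delta$ as well, and equals $\frac\gamma2\psi^2$ at $\delta=0$. Since $\p_t\ub=Da=\beta/J$,
\begin{equation}\label{mu}
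\mu=c^2\beta^{-1}J .
\end{equation}

We call the solution \emph{regular up to $T$} if $X$ is a smooth solution of \eqref{eik} on $[\tau_0,T]\times[0,1]\times\Sph$ with $J>0$, and $\phi$ is a smooth solution of \eqref{star}, \eqref{data} with $1+\gamma(\p_t\phi)^2>0$ on the closed region
\[
-r_0\le t\le-1/T,\qquad r\le-t+\delta X(\tau,1,\theta).
\]
We use two classical facts; see \cite[Chapter 6]{H} and \cite[Chapter 2]{Ma}.
\begin{itemize}
\item Smooth compactly supported data with $1+\gamma(\p_t\phi)^2>0$ launch a smooth solution of \eqref{star}. It continues as long as $c$, $\p\phi$ and $\p^2\phi$ stay bounded.
\item In a region bounded by two time slices and one of its incoming null hypersurfaces, a smooth solution is determined by its data on the base.
\end{itemize}
Given a solution that is regular up to $T$, extend its Cauchy data at that time to $\mathbb{R}^3$, solve \eqref{star} locally, and solve \eqref{eik} by characteristics. This shows that it continues, in a unique way, to a regular solution up to a slightly later time. By uniqueness $\phi=0$ for $r\le|t|$. Hence $X=0$ at $a=0$, and $U$ vanishes there to infinite order.

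\subsection{The structure of the system}
We now regard $U$ as a function of the \emph{optical coordinates} $(\tau,a,\theta)$. From here on $Z_0,\dots,Z_3$, $Y$ and $\A$ act at fixed $a$, and $Z_4=\p_a$. Define
\[
E=\A U-F,\qquad B=A^4-\sum_{i=0}^3(Z_iX)A^i,\qquad\nu=\eta\beta^{-1}YX,\qquad\ell=(1,-\nu).
\]
We split a vector $V=(V^\psi,V^v)\in\mathbb{R}\times\mathbb{R}^4$ as
\begin{equation}\label{split}
V=V^\psi\ell+(0,V^\perp),\qquad V^\perp=V^v+V^\psi\nu .
\end{equation}

\begin{lemma}\label{lem:structure}
A regular solution satisfies
\begin{equation}\label{main}
JE+B\p_aU=0,\qquad B\ell=0,\qquad\ell\cdot E=0 .
\end{equation}
Moreover, for all $V\in\mathbb{R}^5$,
\begin{equation}\label{pos}
V\cdot A^0V\ge c^{-2}(V^\psi)^2,\qquad V\cdot BV=\beta|V^\perp|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The change of variables replaces $\p_s$ by $J^{-1}\p_a$, and $Z_i$ by $Z_i-(Z_iX)J^{-1}\p_a$ for $i\le3$. So \eqref{sys} becomes the first identity. Since $(1+\beta)\p_\tau X=2\beta\p_\tau X+\delta(\tau\p_\tau X)^2$, equation \eqref{eik} gives $h\beta-2\p_\tau X=\beta|\nu|^2$. Therefore
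\[
B=\begin{pmatrix}h\beta-2\p_\tau X&\eta(YX)^\top\\ \eta YX&\beta I_4\end{pmatrix}
=\beta\begin{pmatrix}|\nu|^2&\nu^\top\\ \nu&I_4\end{pmatrix}.
\]
This proves both claims about $B$. Pairing the first identity with $\ell$ and dividing by $J$ gives $\ell\cdot E=0$. Finally,
\[
V\cdot A^0V=c^{-2}(V^\psi)^2+(V^\psi-\eta\tau V^v_0)^2+\delta\tau^2\textstyle\sum_{j=1}^3(V^v_j)^2 .\qedhere
\]
\end{proof}

\section{The initial layer, the bootstrap assumption and the main estimates}

Fix $\bar\tau\ge2$ and take any short pulse data. Constants, and the meaning of ``$\delta$ small'', depend only on $\gamma$, $\bar\tau$ and the $M_k$; constants may also depend on the number of derivatives. They never depend on $\delta$, $r_0$ or the time $T$ below. We write $W=(U,X)$, and $Z^\alpha$ denotes a product of $|\alpha|$ of the fields $Z_0,\dots,Z_4$ in any order. The commutator of two of these fields is a linear combination of them with constant coefficients.

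\subsection{The initial layer}
Let $\tau_1=1/(r_0-\delta)$, which corresponds to $t=-r_0+\delta$. Then $0<\tau_1-\tau_0\le2\delta$. Recall the profile $f$ from \eqref{f}.

\begin{lemma}\label{lem:layer}
For small $\delta$ the solution is regular up to $\tau_1$, and up to that time $\Phi$, $D\Phi$, $\p_s\Phi$ and $\Omega\Phi$ are uniformly bounded. At $\tau=\tau_1$ we have $|Z^\alpha W|\le C_\alpha$ for all $\alpha$, and
\begin{equation}\label{start}
\|\psi-f\|_{C^k([0,1]\times\Sph)}+\|X-a\|_{C^k([0,1]\times\Sph)}\le C_k\delta\qquad\text{for all }k .
\end{equation}
\end{lemma}

\begin{proof}
In Steps 1 and 2 we use the coordinates $(\sigma,s,\theta)$, where $\sigma=(t+r_0)/\delta\in[0,1]$. Thus $\p_\sigma=\delta\tau^2\p_\tau$ and $D=\p_\sigma+\p_s$.

\emph{Step 1. Existence.} Extend $\phi_0,\phi_1$ by a fixed extension operator to functions supported in $0\le s\le2$, still bounded in each $C^k$. For $\sigma\le1$ the solution is then supported in $0\le s\le4$. Let $\chi=\p_s\Phi$ and $\zeta_j=\delta\tau\rho\,\Omega_j\Phi$. Since $\tau\rho=1/r$ is annihilated by $D$, equation \eqref{wave0} gives
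\[
(1+\delta\tau^2h)D\psi=\p_s\chi+\delta\tau\rho\textstyle\sum_j\Omega_j\zeta_j,\qquad D\chi=\p_s\psi,\qquad D\zeta_j=\delta\tau\rho\,\Omega_j\psi .
\]
This is a symmetric hyperbolic system on $\mathbb{R}\times\Sph$. Its coefficients are constants plus $\delta$ times uniformly smooth functions of $(\sigma,s,\psi)$, and its data are bounded in every $H^k$. The standard $H^k$ energies therefore satisfy $\frac{d}{d\sigma}\mathcal{E}_k\le C_k\delta\,\mathcal{E}_k$ as long as $\mathcal{E}_3\le\mathcal{E}_3(0)+1$. For small $\delta$ the solution thus exists on $0\le\sigma\le1$, and all $\mathcal{E}_k$ are bounded. By the equations and $\Phi=\int_0^s\chi$, all derivatives of $\Phi$ in $(\sigma,s,\theta)$ are uniformly bounded.

\emph{Step 2. Derivatives in $\tau$.} Let $\mathcal{R}=\{0\le s\le2\sigma\le2\}\times\Sph$. Say that $g\in\B_n$ if $g,\p_\tau g,\dots,\p_\tau^ng$ and all their derivatives in $(\sigma,s,\theta)$ are bounded on $\mathcal{R}$, uniformly in $\delta$ and $r_0$. This is an algebra containing $\tau$ and $\rho$. It is stable under $\p_s$ and $\Omega_j$, and also under $\p_\sigma$, because
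\[
\p_\tau^n\p_\sigma=(\p_\sigma+2n\delta\tau)\p_\tau^n+n(n-1)\delta\,\p_\tau^{n-1}.
\]
By Step 1, $\Phi\in\B_0$. If $\Phi\in\B_{n-1}$, then $Q\in\B_{n-1}$, and \eqref{wave} gives
\[
(\p_\sigma+2\p_s+2n\delta\tau)\,\p_\tau^n\Phi=\p_\tau^{n-1}Q-n(n-1)\delta\,\p_\tau^{n-1}\Phi\in\B_0 .
\]
Each point of $\mathcal{R}$ is joined within $\mathcal{R}$ to $\{s=0\}$ by an integral curve of $\p_\sigma+2\p_s$, and $\Phi$ vanishes to infinite order at $s=0$. Integrating the last equation and its successive $(\sigma,s,\theta)$-derivatives along these curves yields $\p_\tau^n\Phi\in\B_0$. Hence $\Phi\in\B_n$ for all $n$. In particular, all $(\tau,s,\theta)$-derivatives of $U$ are bounded on $\{\sigma=1,\ 0\le s\le2\}$.

Next, $2\psi-\p_\sigma\Phi=\psi+\p_s\Phi$ equals $2f+O(\delta)$ at $\sigma=0$, and its $\sigma$-derivative is $\delta\tau^2Q=O(\delta)$. On $\mathcal{R}$ we have $\p_\sigma\Phi=\delta\tau^2\p_\tau\Phi=O(\delta)$. So $\psi=f+O(\delta)$ on $\{\sigma=1,\ 0\le s\le2\}$. All these errors are $O(\delta)$ in every $C^k$ norm in $(s,\theta)$.

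\emph{Step 3. The function $X$.} For each $a$, the equation $\p_\sigma X=\delta\tau^2H$ is a Hamilton--Jacobi equation on $\Sph$. By Step 1 its Hamiltonian is $O(\delta)$ in every $C^k$ on bounded sets. For small $\delta$ the method of characteristics gives a smooth solution on $0\le\sigma\le1$, with $X-a=O(\delta)$ in every $C^k$ norm in $(a,\theta)$. Thus $J>0$ and $0\le X\le2$, and \eqref{start} follows from Step 2. Differentiating \eqref{eik} repeatedly in $\tau$ and using Step 2 again bounds all $Z^\alpha X$, and hence all $Z^\alpha U$, at $\tau=\tau_1$.
\end{proof}

\subsection{The bootstrap assumption and the main estimates}
For $T\in[\tau_1,\bar\tau]$ let
\[
\M_T=[\tau_1,T]\times[0,1]\times\Sph,\qquad\|g\|_k=\max_{|\alpha|\le k}\ \sup_{\M_T}|Z^\alpha g| .
\]
We compare $W=(\psi,v,X)$ with the solution of the model problem,
\[
W^\flat=(f,0,X^\flat),\qquad X^\flat=a+\tfrac\gamma2(\tau-\tau_0)f^2,\qquad f=f(a,\theta).
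\]
The bootstrap assumption involves an integer $k_0\ge3$, to be fixed in Section \ref{sec:top}:
\begin{equation}\label{BA}
\text{the solution is regular up to $T$, and}\quad\|W-W^\flat\|_{k_0}\le\bar\tau^{-2}.\tag{B}
\end{equation}
We reserve the symbol $C_*$ for constants that depend only on $\gamma$, $\bar\tau$ and $M_3$. They depend neither on $k_0$ nor on the number of derivatives being estimated. Assumption \eqref{BA} gives $\|W\|_2\le C_*$. In particular, the vector
\[
y=(\tau,X,U,Z_0X,\dots,Z_4X)
\]
stays in a fixed ball. For small $\delta$ we have $\rho,\beta,c^{-2}\in[\frac12,2]$ on this ball. There $J,A^i,F,B,\ell,H$ are smooth functions of $y$, with derivatives of each order bounded uniformly in $\delta$.

\begin{theorem}\label{thm:est}
For small $\delta$ there is $\tau^*\in(\tau_1,\bar\tau]$ with the following properties.
\begin{itemize}
\item The solution is regular up to every $T<\tau^*$, and $W$ extends smoothly to $\M_{\tau^*}$.
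\item On $\M_{\tau^*}$, for every $k$,
\begin{equation}\label{close}
\|\psi-f\|_k+\|X-X^\flat\|_k\le C_k\delta,\qquad\|v\|_k\le C_k\delta^{1/2}.
\end{equation}
\item Either $\tau^*=\bar\tau$, or $J$ has a zero at $\tau=\tau^*$.
\end{itemize}
\end{theorem}

\section{The inverse density function}

By \eqref{mu}, $J$ is comparable to $\mu$. The energy estimates need only one fact about its degeneration.

\begin{lemma}\label{lem:J}
Under \eqref{BA} and for small $\delta$, we have $J\ge(T-\tau)/(4\bar\tau)$ on $\M_T$.
\end{lemma}

\begin{proof}
We may assume $T>\tau_1$. As $X^\flat$ is affine in $\tau$, \eqref{BA} gives $|\p_\tau^2J|\le\bar\tau^{-2}$. Also $J\ge\frac34$ at $\tau_1$ by \eqref{start}, and $J>0$ at $T$. Comparing $J$ with its linear interpolant in $\tau$, we get
\[
J\ge\frac34\,\frac{T-\tau}{T-\tau_1}-\frac{(T-\tau)(\tau-\tau_1)}{2\bar\tau^2}\ge\frac{T-\tau}{4\bar\tau}.\qedhere
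\]
\end{proof}

The expansion \eqref{close}, which contains that of $J$, follows from boundedness alone.

\begin{lemma}\label{lem:improve}
Suppose that the solution is regular up to $T\in[\tau_1,\bar\tau]$ and that $\|W\|_k\le C_k$ for every $k$. Then \eqref{close} holds on $\M_T$ for small $\delta$, with new constants $C_k$.
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ refers to every norm $\|\cdot\|_k$. The components of $E$ are
\[
E^\psi=(2+\delta\tau^2h)\p_\tau\psi-\eta(Y\cdot v+v_0),\qquad E^v=\delta\tau^2\p_\tau v+\delta\tau v-\eta Y\psi .
\]
Clearly $\nu$ and $E^v$ are $O(\eta)$. The last four rows of $JE+B\p_aU=0$ give
\[
\p_av=-\nu\,\p_a\psi-\beta^{-1}JE^v=O(\eta).
\]
Since $v=0$ at $a=0$, we get $v=O(\eta)$. Now $\ell\cdot E=0$ says that $E^\psi=\nu\cdot E^v=O(\delta)$, so $\p_\tau\psi=O(\delta)$. By \eqref{start}, $\psi=f+O(\delta)$. Then \eqref{eik} gives $\p_\tau(X-X^\flat)=O(\delta)$, while $X-X^\flat=O(\delta)$ at $\tau_1$ by \eqref{start}.
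\end{proof}

It remains to show that \eqref{BA} implies uniform bounds on all the norms $\|W\|_k$. The size of these bounds does not matter.

\section{An energy estimate for the linear equations}

Let $H_j$ be the derivative of $H$ with respect to its argument $\Omega_jX$. For parameters $b,K\ge1$ define
\[
P=J\A+B\p_a,\qquad\Lambda=\p_\tau-\sum_{j=1}^3H_j\Omega_j,\qquad w=(T-\tau)^{2b}e^{-K(\tau+a)} .
\]
Integrals are taken with the product measure $d\tau\,da\,d\theta$, or $da\,d\theta$ on a slice.

\begin{lemma}\label{lem:energy}
Assume \eqref{BA} with $\delta$ small. Let $V:\M_T\to\mathbb{R}^5$ and $\xi:\M_T\to\mathbb{R}$ be smooth, with $V=0$ at $a=0$. Put $p=((V^\psi)^2+\xi^2)^{1/2}$ and $q=|V^\perp|$. Then
\begin{multline*}
\int_{\M_T}w\Big(\frac b{4\bar\tau}\,p^2+\frac K2\,(Jp^2+q^2)\Big)\le C_*\int_{\tau=\tau_1}w\,(p^2+q^2)\\
+\int_{\M_T}w\Big(C_*(p^2+q^2)+2V\cdot PV+2\xi J\Lambda\xi\Big).
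\end{multline*}
\end{lemma}

\begin{proof}
Put $m=V\cdot A^0V+\xi^2$. Since the matrices are symmetric,
\[
2V\cdot PV+2\xi J\Lambda\xi=\p_\tau(Jm)+\p_a(V\cdot BV)+\sum_{j=1}^3\Omega_j\big(JV\cdot A^jV-JH_j\xi^2\big)+R .
\]
The remainder $R$ is a quadratic form in $(V,\xi)$ whose coefficients are first derivatives of $JA^i$, $B$ and $JH_j$. These involve at most two derivatives of $W$, so $|R|\le C_*(p^2+q^2)$.

Multiply by $w$ and integrate by parts. The angular terms integrate to zero. The boundary terms at $\tau=T$ and $a=0$ vanish, and the one at $a=1$ is nonnegative by \eqref{pos}. Differentiating the weight produces
\[
w\Big(\frac{2b}{T-\tau}+K\Big)Jm+wK\,V\cdot BV .
\]
By \eqref{pos}, $m\ge\frac12p^2$ and $V\cdot BV\ge\frac12q^2$. Lemma \ref{lem:J} now gives the claim.
\end{proof}

\section{Commutator estimates}\label{sec:comm}

In this section we assume \eqref{BA} with $\delta$ small, together with
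\begin{equation}\label{hyp}
\|W\|_k\le C_k,\qquad 3\le N\le2k-3,
\end{equation}
for some integers $k,N$. The constants $C_N$, and those implied by $O(\cdot)$, may depend on $N$ and $C_k$. All estimates are pointwise. For $|\alpha|=N$ the good unknowns are
\[
\xi_\alpha=J^{-1}Z^\alpha X,\qquad V_\alpha=Z^\alpha U-\xi_\alpha\,\p_aU .
\]
Define $p_\alpha,q_\alpha$ from $(V_\alpha,\xi_\alpha)$ as in Lemma \ref{lem:energy}, and from now on put
\[
p^2=\sum_{|\alpha|=N}p_\alpha^2,\qquad q^2=\sum_{|\alpha|=N}q_\alpha^2,\qquad\Lo=1+\sum_{|\alpha|\le N-1}|Z^\alpha y| .
\]
Thus $\Lo$ controls $N-1$ derivatives of $U$ and $N$ derivatives of $X$. For $|\alpha|=N$ we have
\begin{equation}\label{back}
|Z^\alpha U|\le C_*(p_\alpha+q_\alpha),\qquad|Z^\alpha X|\le Jp_\alpha .
\end{equation}

\begin{proposition}\label{prop:comm}
For $|\alpha|=N$,
\begin{align}
|PV_\alpha|&\le C_N(p+q+\Lo),\label{c1}\\
|\ell\cdot PV_\alpha|+|J\Lambda\xi_\alpha|&\le C_*p_\alpha+C_N(Jp+q+\Lo).\label{c2}
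\end{align}
\end{proposition}

The essential point is that the coefficient of $p_\alpha$ in \eqref{c2} is independent of $N$.

\begin{proof}
We repeatedly use the following rule. If $g$ is smooth, then
\begin{equation}\label{rule}
g(y)\,Z^{\alpha_1}y\cdots Z^{\alpha_n}y=O(\Lo)\quad\text{when}\quad\textstyle\sum|\alpha_i|\le N+1\ \text{ and }\ \max|\alpha_i|\le N-1 .
\end{equation}
Indeed, all factors but at most one have $|\alpha_i|\le(N+1)/2\le k-1$, so they are bounded by \eqref{hyp}. Fix $\alpha$ and write $\dot U=Z^\alpha U$, $\dot X=Z^\alpha X$, $\xi=\xi_\alpha$, $V=V_\alpha$ and $U_a=\p_aU$. For a scalar function $g$, the symbol $\A g$ denotes the matrix $\sum_{i\le3}(Z_ig)A^i$.

\emph{Step 1. The differentiated system.} Apply $Z^\alpha$ to $JE+BU_a=0$. By the Leibniz rule and \eqref{rule},
\begin{equation}\label{leib}
JZ^\alpha E+B\p_a\dot U+(\p_a\dot X)E+(Z^\alpha B)U_a+\Gamma=O(\Lo),
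\end{equation}
where
\[
\Gamma=\sum\big((ZJ)\,Z^{\alpha'}E+(ZB)\,Z^{\alpha'}U_a\big).
\]
The sum runs over the $N$ ways of deleting one factor $Z$ from $Z^\alpha$, leaving $Z^{\alpha'}$. Since $A^i$ and $F$ depend only on $(\tau,X,U)$, we obtain from \eqref{back} and \eqref{rule}
\[
Z^\alpha E=\A\dot U+O(p+q+\Lo),\qquad\Gamma=O(p+q+\Lo),\qquad Z^\alpha B=-\A\dot X+B_U\dot U+O(\Lo).
\]
Here $B_U\dot U$ is the derivative of $B(y)$ with respect to $U$ in the direction $\dot U$. The errors include the terms $[Z^\alpha,Z_i]U=O(p+q)$ and $[Z^\alpha,Z_i]X=O(\Lo)$. So \eqref{leib} becomes
\begin{equation}\label{lin}
P\dot U+(\p_a\dot X)E-(\A\dot X)U_a=-(B_U\dot U)U_a-\Gamma+O(Jp+q+\Lo).
\end{equation}

\emph{Step 2. The good unknown.} Using $BU_a=-JE$ and $J\xi=\dot X$, we compute
\begin{align*}
P(\xi U_a)&=\xi PU_a+J(\A\xi)U_a-J(\p_a\xi)E\\
&=(\A\dot X)U_a-(\p_a\dot X)E+\xi S,\qquad S:=PU_a-(\A J)U_a+(\p_aJ)E .
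\end{align*}
Since $\dot U=V+\xi U_a$, the terms of \eqref{lin} with $N+1$ derivatives of $X$ cancel:
\begin{equation}\label{good}
PV=-\xi S-(B_U\dot U)U_a-\Gamma+O(Jp+q+\Lo).
\end{equation}
The vector $S$ involves at most two derivatives of $W$. Hence the first two terms on the right are bounded by $C_*(p_\alpha+q_\alpha)$. This proves \eqref{c1}.

\emph{Step 3. The component along $\ell$.} We claim that $\ell\cdot\Gamma=O(q+\Lo)$. Apply $Z^{\alpha'}$ to the identity $\ell\cdot E=0$. Every term in which $\ell$ is differentiated falls under \eqref{rule}, so
\[
\ell\cdot Z^{\alpha'}E=O(\Lo).
\]
Next, $B\ell=0$ gives $(ZB)\ell=-BZ\ell$. Writing $Z^{\alpha''}=Z^{\alpha'}\p_a$, so that $|\alpha''|=N$, we get by symmetry
\[
\ell\cdot(ZB)Z^{\alpha'}U_a=-(Z\ell)\cdot BZ^{\alpha''}U .
\]
By \eqref{split} and \eqref{main},
\[
BZ^{\alpha''}U=BV_{\alpha''}+\xi_{\alpha''}BU_a=B\,(0,V^\perp_{\alpha''})-(Z^{\alpha''}X)E=O(q+\Lo).
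\]
The claim follows. With \eqref{good}, it gives the bound on $\ell\cdot PV$ in \eqref{c2}.

\emph{Step 4. The eikonal equation.} Applying $Z^\alpha$ to \eqref{eik} and using \eqref{rule} gives $\Lambda\dot X=(\p_\psi H)Z^\alpha\psi+O(\Lo)$. Therefore
\[
|J\Lambda\xi|=|\Lambda\dot X-\xi\Lambda J|\le C_*(p_\alpha+q_\alpha)+C_N\Lo .\qedhere
\]
\end{proof}

\section{Top order energy estimates and descent}\label{sec:top}

\subsection{The top order estimate}

\begin{proposition}\label{prop:top}
There is an integer $b\ge1$, depending only on $\gamma$, $\bar\tau$ and $M_3$, such that \eqref{BA} and \eqref{hyp} imply, for small $\delta$,
\[
I_N:=\int_{\M_T}(T-\tau)^{2b}\sum_{|\alpha|\le N}|Z^\alpha W|^2\le C_N .
\]
The smallness of $\delta$ is independent of $k$ and $N$.
\end{proposition}

\begin{proof}
By \eqref{split},
\[
V_\alpha\cdot PV_\alpha+\xi_\alpha J\Lambda\xi_\alpha\le p_\alpha\big(|\ell\cdot PV_\alpha|+|J\Lambda\xi_\alpha|\big)+q_\alpha|PV_\alpha| .
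\]
By Proposition \ref{prop:comm} and Young's inequality, the sum over $|\alpha|=N$ is at most
\[
C_*p^2+C_N\big(Jp^2+pq+q^2+(p+q)\Lo\big)\le(C_*+1)p^2+C_N'\big(Jp^2+q^2+\Lo^2\big).
\]
By \eqref{back}, $\Lo^2\le C_N(Jp^2+\Lo_0^2)$, where $\Lo_0^2=1+\sum_{|\alpha|\le N-1}|Z^\alpha W|^2$.

Each $V_\alpha$ vanishes at $a=0$, and $p,q\le C_N$ at $\tau=\tau_1$ by Lemma \ref{lem:layer}. Apply Lemma \ref{lem:energy} to each pair $(V_\alpha,\xi_\alpha)$ and sum. After renaming the constants,
\begin{multline*}
\int_{\M_T}w\Big(\frac b{4\bar\tau}\,p^2+\frac K2\,(Jp^2+q^2)\Big)\\
\le C_N\bar\tau^{2b}+\int_{\M_T}w\Big(C_*p^2+C_N(Jp^2+q^2)+C_N\Lo_0^2\Big),
\end{multline*}
where $C_*$ and $C_N$ are independent of $b$ and $K$. Fix an integer $b\ge4\bar\tau(C_*+1)$; this choice does not depend on $N$. Then take $K=2C_N+2$. We obtain
\[
\int_{\M_T}w\,(p^2+q^2)\le C_N\bar\tau^{2b}+C_N\int_{\M_T}w\,\Lo_0^2 .
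\]
The factor $e^{-K(\tau+a)}$ lies between $e^{-K(\bar\tau+1)}$ and $1$. So \eqref{back} yields $I_N\le C_N(1+I_{N-1})$ with a new $C_N$. Since $I_2$ is bounded by \eqref{BA}, induction on $N$ finishes the proof.
\end{proof}

\subsection{Descent by Taylor's formula}
The integer $b$ does not depend on $k_0$, so we may now set
\[
k_0=b+7 .
\]

\begin{corollary}\label{cor:all}
Under \eqref{BA} and for small $\delta$, we have $\|W\|_k\le C_k$ for every $k$.
\end{corollary}

\begin{proof}
For $k\le k_0$ this follows from \eqref{BA}. Suppose it holds for some $k\ge k_0$, and take $N=2k-3$. For $|\alpha|\le N-b-1$,
\[
Z^\alpha W(\tau)=\sum_{j=0}^b\frac{(\tau-\tau_1)^j}{j!}\,\p_\tau^jZ^\alpha W(\tau_1)+\int_{\tau_1}^\tau\frac{(\tau-\tau')^b}{b!}\,\p_\tau^{b+1}Z^\alpha W(\tau')\,d\tau' .
\]
The sum is bounded by Lemma \ref{lem:layer}. Since $\tau-\tau'\le T-\tau'$, the Cauchy--Schwarz inequality bounds the integral in $L^2([0,1]\times\Sph)$ by $(\bar\tau I_N)^{1/2}$. Proposition \ref{prop:top} and the embedding $H^2([0,1]\times\Sph)\subset L^\infty$ now bound $\|W\|_{N-b-3}$. Finally, $N-b-3=2k-b-6\ge k+1$.
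\end{proof}

\section{Completion of the proof}

\subsection{Proof of Theorem \ref{thm:est}}
Let $\mathcal{I}$ be the set of $T\in[\tau_1,\bar\tau]$ for which \eqref{BA} holds. By Lemma \ref{lem:layer}, and Lemma \ref{lem:improve} with $T=\tau_1$, it contains $\tau_1$ for small $\delta$.

If $T\in\mathcal{I}$, then Corollary \ref{cor:all} and Lemma \ref{lem:improve} give \eqref{close} on $\M_T$, with constants independent of $\delta$, $r_0$ and $T$. For small $\delta$ this implies
\[
\|W-W^\flat\|_{k_0}\le\tfrac12\bar\tau^{-2}.
\]
A regular solution continues for a short time, so $\mathcal{I}$ is an interval which is open in $[\tau_1,\bar\tau]$. Let $\tau^*=\sup\mathcal{I}$. All derivatives of $W$ are bounded for $\tau_1\le\tau<\tau^*$. Hence $W$ extends smoothly to $\M_{\tau^*}$ and satisfies \eqref{close} there. The function $\Phi$ also extends smoothly, because
\begin{equation}\label{Phi}
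\p_a\Phi=J(\psi-\eta\tau v_0),\qquad\Phi|_{a=0}=0 .
\end{equation}
Suppose that $J>0$ everywhere at $\tau=\tau^*$. Then $(\tau,a,\theta)\mapsto(\tau,X,\theta)$ is a diffeomorphism of $\M_{\tau^*}$ onto its image, and the solution is regular up to $\tau^*$. So $\tau^*\in\mathcal{I}$, and openness forces $\tau^*=\bar\tau$. \qed

\subsection{Formation of the shock}\label{sec:shock}
We now prove the Main Theorem. At $t=-r_0$ we have $c=1+O(\delta)$ and $\Lb c=O(1)$. By \eqref{star} and \eqref{data},
\begin{align*}
\Lb\phi&=\delta^{1/2}r_0^{-1}\big(\phi_1-\p_s\phi_0+O(\delta)\big),\\
\Lb^2\phi&=c^2\Delta\phi-2c\,\p_r\p_t\phi+c^2\p_r^2\phi-(\Lb c)\p_r\phi
=2\delta^{-1/2}r_0^{-1}\big(\p_s^2\phi_0-\p_s\phi_1+O(\delta)\big).
\end{align*}
So \eqref{norad} implies $|f-\phi_1|+|\p_sf-\p_s\phi_1|\le C\delta$.

Apply Theorem \ref{thm:est} with $\bar\tau=2+1/\lambda$. By \eqref{close}, for $\tau_1\le\tau\le\tau^*$,
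\begin{equation}\label{Jexp}
J=1+\gamma(\tau-\tau_0)f\p_af+O(\delta),\qquad\min_{a,\theta}J=1-\lambda(\tau-\tau_0)+O(\delta).
\end{equation}
We have $J\ge0$ on $\M_{\tau^*}$, whereas $1-\lambda(\bar\tau-\tau_0)\le-\lambda$. Hence $\tau^*<\bar\tau$ for small $\delta$, and $J$ vanishes at some point $(\tau^*,a^*,\theta^*)$. Then \eqref{Jexp} gives $\tau^*=\tau_0+1/\lambda+O(\delta)$, which is \eqref{time} for $t^*=-1/\tau^*$.

In terms of $W$ and $\Phi$ we have $r=|t|+\delta X\ge|t|$ and
\[
\phi=\frac{\delta^{3/2}\Phi}r,\qquad\p_t\phi=\frac{\eta\psi}r,\qquad\p_r\phi=\frac{\eta(\psi-\eta\tau v_0)-\phi}r,\qquad\frac{\Omega_j\phi}r=\frac{\delta\tau v_j}r,
\]
where the derivatives of $\phi$ are taken in the coordinates $(t,r,\theta)$. Statements (1) and (2) therefore follow from Lemma \ref{lem:layer}, Theorem \ref{thm:est}, \eqref{Phi} and \eqref{mu}.

Evaluating \eqref{Jexp} at the zero of $J$ shows that $|\p_af(a^*,\theta^*)|\ge1/C$. By \eqref{close}, $|\p_a\psi|\ge1/(2C)$ along the line $(a,\theta)=(a^*,\theta^*)$ when $\delta$ is small. Since $J\to0$ along this line,
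\[
|\p_r\p_t\phi|=\Big|\frac{\p_a\psi}{\eta\,rJ}-\frac{\eta\psi}{r^2}\Big|\longrightarrow\infty\qquad\text{as }t\uparrow t^* .
\]
This is (3). Finally, \eqref{cond} means $\lambda\ge1$, so it implies \eqref{lambda}. If $\lambda>1$ and $r_0\ge2\lambda/(\lambda-1)$, then
\[
\frac1{|t^*|}\le\frac{\lambda+1}{2\lambda}+C\delta<1
\]
for $\delta$ below a threshold independent of $r_0$. Thus $t^*<-1$. \qed

\begin{remark}
The semi-global solutions discussed in \cite{M} follow by compactness. Fix $\delta<\delta_0$ and let $r_0\to\infty$. By \eqref{close} and the Arzel\`a--Ascoli theorem, $\tau^*$ and $W$ converge along a subsequence, the latter with all derivatives. In the limit $J$ still has a zero at $\tau^*$, and $J\ge(\tau^*-\tau)/(4\bar\tau)$ by Lemma \ref{lem:J}. The limit is a solution of \eqref{star} that is smooth for $-\infty<t<t^*$ and forms a shock at $t^*=-\lambda+O(\delta)$.
\end{remark}

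\end{document}
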